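\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\jn}{\langle\nabla\rangle}
\newcommand{\uu}{\underline{u}}
\newcommand{\uz}{\underline{z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Non-squeezing for supercritical NLKG]{Symplectic non-squeezing for Klein--Gordon equations at critical and supercritical regularity}
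\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic Klein--Gordon equations with an arbitrary smooth nonlinearity in any dimension, including those which are ill-posed in the symplectic phase space $H^{1/2}\times H^{-1/2}$. We prove that the image of a ball of radius $R$ with smooth center, projected to any $m$ Fourier modes, has volume at least $\pi^mR^{2m}/m!$ for a short time. For arbitrary times the same holds outside a finite set of modes, and for all modes if the ball is small. For the cubic equation on $\bT^3$ the center may be any point of the phase space, and the case $m=1$ removes the loss of radius from Mendelson's local-in-time theorem. For every supercritical polynomial nonlinearity on $\bT^3$ which vanishes at zero and is not defocusing, we prove non-squeezing with no restriction on the radius, the time or the modes.
\end{abstract}

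\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{equ:nlkg}
\left\{\begin{aligned}
&u_{tt}-\Delta u+u+f(u)=0,\qquad u:\bR\times\bT^d\to\bR,\\
&(u,\partial_tu)\big|_{t=0}=(u_0,u_1),
\end{aligned}\right.
\end{equation}
where $\bT^d=(\bR/2\pi\bZ)^d$ and $f\in C^\infty(\bR)$ is real-valued. Write $\cH^s=H^s\times H^{s-1}$. Whatever $f$ and $d$ are, the symplectic phase space of \eqref{equ:nlkg} is $\cH^{1/2}$. For $f(u)=\pm u^p$ the scaling regularity is $s_c=\frac d2-\frac2{p-1}$. Thus the phase space is critical for the cubic equation on $\bT^3$. It is supercritical when $p>\frac{d+3}{d-1}$, and then the problem is ill-posed in it \cite{CCT}.

\medskip
Gromov's theorem \cite{Gromov} says that a symplectic map of $\bR^{2n}$ cannot send a ball into a narrower cylinder. Kuksin \cite{Kuk} extended it to flows which are compact perturbations of linear ones, and Bourgain \cite{B95} treated subcritical Klein--Gordon equations. Other equations were handled in \cite{B94,CKSTT,KVZ}, by finite dimensional approximation. Abbondandolo and Majer \cite{AMaj} and Sukhov and Tumanov \cite{ST} gave infinite dimensional arguments which apply for short times. All of these works require a flow on the whole Hilbert ball. Even smoothness of such a flow is not enough in general, by an example of Abbondandolo \cite{Ab}.

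The work closest to ours is that of Mendelson \cite{M}, on the defocusing cubic equation on $\bT^3$. Her local theorem \cite[Theorem 1.1]{M} states that a frequency truncation of a ball of radius $R$ is not squeezed into a cylinder of radius $r<R-\eta$ for times $t\le\sigma$. The time $\sigma$ depends on the loss $\eta$ and on the mode of the cylinder. Her global theorem \cite[Theorem 1.2]{M} assumes uniform Strichartz bounds, on the whole ball, for the equation and for its truncations. It is unconditional for small data.

We improve the local theorem in three directions: we remove $\eta$, we allow every smooth nonlinearity in every dimension, and we replace one mode by any finite number of modes. We also prove an unrestricted global theorem for a class of supercritical equations.

\subsection{Statement of main results}
Let $\{\varphi_k\}_{k\in\bZ^d}$ be the real orthonormal Fourier basis, so that $\varphi_k$ is a multiple of $\cos k\cdot x$ or $\sin k\cdot x$. For a set $K\subset\bZ^d$ with $m\ge1$ elements put $\jb K=\min_{k\in K}\jb k$ and
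\[
\pi_K(u_0,u_1)=\Big(\jb k^{1/2}\int u_0\varphi_k+i\jb k^{-1/2}\int u_1\varphi_k\Big)_{k\in K}\in\bC^m .
\]
Let $\mathbf B_R(u_*)$ be the closed ball in $\cH^{1/2}$, and let $\mathbf C_r(z;k)=\{|\pi_{\{k\}}(\cdot)-z|\le r\}$ be the cylinder over the $k$-th mode.

We use only strong solutions. These lie in $C_t\cH^s$ for some $s>d/2$; for $f=\pm u^3$ on $\bT^3$ we also admit solutions in $C_t\cH^{1/2}\cap L^4_{t,x}$. Let $\Phi(t)$ be the flow. By the image of a set under $\Phi(t)$ we mean the image of those of its elements whose solution exists up to time $t$. The \emph{shadow} of a ball is
\[
\cS_K(t,R)=\pi_K\Phi(t)\big(\mathbf B_R(u_*)\big)\subset\bC^m .
\]
We will prove the following property:
\begin{equation}\label{equ:NS}
\cS_K(t,R)\text{ contains a compact set of volume at least }\frac{\pi^mR^{2m}}{m!}.
\end{equation}
The constant is sharp, as one sees at $t=0$. For $K=\{k\}$, \eqref{equ:NS} implies
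\begin{equation}\label{equ:cyl}
\Phi(t)\big(\mathbf B_R(u_*)\big)\not\subseteq\mathbf C_r(z;k)\qquad\text{for all }r<R\text{ and }z\in\bC .
\end{equation}

Our first theorem makes no assumption on the sign or the growth of $f$.

\begin{thm}\label{thm:general}
Let $d,m\ge1$, let $f\in C^\infty(\bR)$, and let $u_*$ be smooth.
\begin{enumerate}
\item[(a)] For every $C_0>0$ there is $\sigma>0$ such that \eqref{equ:NS} holds whenever $0\le t\le\sigma$, $\#K=m$ and $R^2\le C_0\jb K$.
\item[(b)] If the solution with data $u_*$ exists on $[0,T]$, there is $\varepsilon>0$ such that \eqref{equ:NS} holds whenever $0\le t\le T$, $\#K=m$ and $R^2\le\varepsilon\jb K$.
\end{enumerate}
\end{thm}

\begin{rmk}
Taking $C_0=R^2$ in (a) gives \eqref{equ:cyl} for a ball of any size, on a time interval independent of $r$, $z$ and $k$. By (b), for every radius and every time in the lifespan of the center, \eqref{equ:cyl} holds for all but finitely many $k$. This applies, for instance, to the defocusing quintic equation on $\bT^3$.
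\end{rmk}

For the cubic equation the center need not be smooth, and the restriction on the parameters is explicit.

\begin{thm}\label{thm:cubic}
Let $d=3$ and $f(u)=\pm u^3$. For all $m\ge1$ and $T,M>0$ there is $\varepsilon=\varepsilon(m,T,M)>0$ with the following property. Suppose that the solution with data $u_*\in\cH^{1/2}$ exists on $[0,T]$ and has norm at most $M$ in $L^4([0,T]\times\bT^3)$. Then \eqref{equ:NS} holds whenever $0\le t\le T$, $\#K=m$ and
\[
t\,R^4\le\varepsilon\jb K^2 .
\]
\end{thm}

\begin{rmk}
The hypothesis concerns a single solution, and by local well-posedness every $u_*$ satisfies it for some $T$ and $M$. So \eqref{equ:cyl} holds for $t\le\sigma:=\min(T,\varepsilon R^{-4})$, all $r<R$ and all $k$. This contains \cite[Theorem 1.1]{M}, with $\sigma$ independent of $\eta$ and $k$. Indeed, leaving a closed cylinder is an open condition on the data, $t$ and $z$, so by compactness the data may be truncated at a frequency depending only on $u_*,R,r,k$. The small data part of \cite[Theorem 1.2]{M} also follows.
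\end{rmk}

\begin{rmk}
For $m\ge2$, \eqref{equ:NS} is not a consequence of Gromov's theorem. Building on work of Guth \cite{Guth}, Abbondandolo and Matveyev \cite{AMat} showed that such shadows of symplectic balls can have arbitrarily small volume. Abbondandolo and Benedetti \cite{AB} proved the volume bound for maps of $\bR^{2n}$ which are $C^3$-close to linear maps. Bustillo \cite{Bus} proved a different middle-dimensional rigidity property, for coisotropic cylinders and the nonlinear string equation.
\end{rmk}

Our last theorem is global in all parameters. Call a polynomial \emph{defocusing} if it has odd degree and positive leading coefficient.

\begin{thm}\label{thm:global}
Let $d=3$, and let $f$ be a polynomial of degree $p\ge4$ which vanishes at $0$ and is not defocusing. Let $T>0$, and let $u_*$ be smooth data whose solution exists on $[0,T]$. Then, for every $R>0$ and every $K$, the shadow $\cS_K(T,R)$ contains infinitely many disjoint balls of equal radius. In particular \eqref{equ:NS} and \eqref{equ:cyl} hold at time $T$.

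If $p=3$, the same is true for $R>R_0$, where $R_0$ depends only on the leading coefficient of $f$.
\end{thm}

\begin{rmk}
For $p\ge4$ the hypothesis on the center loses nothing. If an open ball contains any data whose solution exists on $[0,T]$, then it contains a smaller ball centered at smooth data with this property.
\end{rmk}

\begin{rmk}
One would like to have \eqref{equ:cyl} for all $R$, $t$ and $k$ for every defocusing power as well. We do not prove this. For a given large ball and a given long time, Theorems \ref{thm:general} and \ref{thm:cubic} leave finitely many low modes undecided.
\end{rmk}

\subsection{Overview of the proof}
We do not approximate the flow on the whole ball. Instead we construct a small family of data which already casts a large shadow.

\subsubsection{One mode}
We find a loop $\gamma$ on the boundary sphere of the ball which bounds a holomorphic disc through the center. We arrange that the components of $\Phi(t)\gamma$ transverse to the chosen mode are antiholomorphic. The first property forces the action of $\gamma$ to be at least $\pi R^2$. The second forces the transverse components to have nonpositive action. The chosen mode therefore encloses area at least $\pi R^2$.

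The use of holomorphic discs and of the lower bound on their area goes back to Gromov; for Hilbert spaces see \cite{ST}. Here the disc solves a Riemann--Hilbert problem in a Banach space much smaller than $\cH^{1/2}$, so no well-posedness in $\cH^{1/2}$ is needed.

\subsubsection{Several modes}
We show that the relevant part of the shadow is a convex body close to an ellipsoid. The one-mode result bounds the actions of its closed characteristics from below. The local systolic inequality of \cite{AB} converts this into a volume bound.

\subsubsection{The global theorem}
This proof uses blow-up rather than symplectic geometry. We add to the solution a thin converging spherical wave which is about to blow up at time $T$. It makes a given Fourier mode as large as we please, while supercritical scaling makes its initial $\cH^{1/2}$ norm small.

\subsubsection*{Notation}
We write $X\lesssim Y$ for $X\le CY$, and $\jn=(1-\Delta)^{1/2}$. For real $u$ we set $u_\pm=\max(\pm u,0)$.

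\subsubsection*{Organization of the paper}
Section \ref{sec:symp} describes the symplectic setting and Section \ref{sec:prelim} lists the results we quote. Section \ref{sec:shadow} contains the abstract non-squeezing theorem. Theorems \ref{thm:general} and \ref{thm:cubic} are proved in Section \ref{sec:flow}, and Theorem \ref{thm:global} in Section \ref{sec:global}.

\section{The symplectic setting}\label{sec:symp}

Let $H$ be a complex Hilbert space with norm $\|\cdot\|$ and Hermitian product $(\cdot,\cdot)$, linear in the first slot. Put
\[
\jb{y,z}=\re(y,z),\qquad\omega(y,z)=\jb{iy,z}.
\]
A map is \emph{symplectic} if its differential preserves $\omega$. The action of a $C^1$ loop $\gamma:\bR/2\pi\bZ\to H$ is
\begin{equation}\label{equ:action}
\cA(\gamma)=\frac12\int_0^{2\pi}\omega(\gamma,\gamma')\,d\theta=\pi\sum_{j\in\bZ}j\,\|\widehat\gamma(j)\|^2 .
\end{equation}

A real-linear map splits as $A=P+Q$, where $Py=\frac12(Ay-iA(iy))$ is complex-linear and $Q$ is antilinear. If $A$ is symplectic, expanding $\omega(Ay,Aiy)=\omega(y,iy)$ gives
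\begin{equation}\label{equ:PQ}
\|Py\|^2-\|Qy\|^2=\|y\|^2 .
\end{equation}
If $A$ is also invertible, its transpose with respect to $\jb{\cdot,\cdot}$ is
\begin{equation}\label{equ:transpose}
A^T=-iA^{-1}i .
\end{equation}
When $A$ and $A^{-1}$ are bounded on $H$, it follows that the complex-linear part of $A^{-1}$ is $P^*$. By \eqref{equ:PQ} both $P$ and $P^*$ are then bounded below by $1$. Hence
\begin{equation}\label{equ:Pinv}
P\text{ is invertible on }H\text{ and }\|P^{-1}\|_{H\to H}\le1 .
\end{equation}

For \eqref{equ:nlkg} we take $H=H^{1/2}(\bT^d;\bC)$, identified isometrically with $\cH^{1/2}$ by $z=u+i\jn^{-1}u_t$. The equation becomes
\begin{equation}\label{equ:complex}
z_t=-i\jn z-i\jn^{-1}f(\re z),
\end{equation}
with free evolution $S(t)=e^{-it\jn}$. The vectors $e_k=\jb k^{-1/2}\varphi_k$ are orthonormal, and $\pi_K$ is the orthogonal projection onto $E=\operatorname{span}_\bC\{e_k:k\in K\}$.

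The flow is symplectic. Indeed, if $w_1,w_2$ solve the equation linearized at $u$, and $\xi_j=\re w_j$, then
\[
\frac d{dt}\omega(w_1,w_2)=\int f'(u)\xi_1\xi_2-\int f'(u)\xi_2\xi_1=0 .
\]
For cubic $f$ and $u,\xi_j\in L^4_{t,x}$, this is justified by mollifying $w_j$ in $x$ and passing to the limit.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric and functional analytic facts}
A closed characteristic of a smooth convex body in $\bC^m$ is a loop on its boundary which is tangent to the kernel of $\omega$ there.

\begin{thm}[{\cite[Corollary 2]{AB}}]\label{thm:AB}
Every smooth convex body $D\subset\bC^m$ which is sufficiently $C^3$-close to the unit ball has a closed characteristic of action $c>0$ with $c^m\le m!\vol(D)$.
\end{thm}

Let $\Pi_+$ be the projection of a loop onto its Fourier modes $j\ge1$. By Privalov's theorem \cite[Chapter III]{Z}, $\Pi_+$ is bounded on the H\"older space $C^{1,1/2}$ of scalar loops. The same bound holds for loops in any complex Banach space: the defining principal value integral converges in norm, and one can test against linear functionals.

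The next observation is due to Krein and Lax \cite{Lax}.

\begin{lem}\label{lem:lax}
Let $X\subset H$ be a Banach space with $\|y\|\le\|y\|_X$. If $B:X\to X$ is bounded, real-linear and symmetric for $\jb{\cdot,\cdot}$, then $\|By\|\le\|B\|_{X\to X}\|y\|$ for $y\in X$.
\end{lem}

\begin{proof}
If $\|y\|=1$, then $\|By\|^2\le\|B^2y\|$. Iterating gives $\|By\|^{2^j}\le\|B\|_{X\to X}^{2^j}\|y\|_X$. Take roots and let $j\to\infty$.
\end{proof}

\subsection{Strichartz and product estimates}
We use the following standard estimates on $\bT^3$; see \cite{LS,KT} and \cite[Section 3]{M}. Let $t_0\in I\subset[0,T]$ and
\[
w(t)=S(t-t_0)y-i\int_{t_0}^tS(t-\tau)\jn^{-1}F(\tau)\,d\tau .
\]
For $\beta\ge0$, with space-time norms over $I\times\bT^3$,
\begin{equation}\label{equ:strichartz}
\|w\|_{L^\infty_tH^{1/2+\beta}}+\|\jn^\beta w\|_{L^4}\lesssim_T\|y\|_{H^{1/2+\beta}}+\|\jn^\beta F\|_{L^{4/3}} .
\end{equation}
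If $4\le q<\infty$ and $\beta=1-\frac4q$, the right side also bounds $\|w\|_{L^q}$. The fractional Leibniz rule \cite{KP}, in its periodic form, gives
\begin{equation}\label{equ:leibniz}
\|\jn^\beta(v^j)\|_{L^{4/3}}\lesssim\|\jn^\beta v\|_{L^4}\|v\|_{L^{2(j-1)}}^{j-1},\qquad j\ge2,\quad\beta\ge0 .
\end{equation}

\section{Shadows of almost linear maps}\label{sec:shadow}

It is convenient to express closeness to linear maps through sequences. All the objects below depend on an index $n$, which we usually omit, and $o(1)$ refers to $n\to\infty$.

\begin{defn}\label{def:adm}
A sequence $(H,X,E,\Psi)$ is \emph{admissible} if the following hold, with $m$ and $L\ge1$ independent of $n$.
\begin{enumerate}
\item[(i)] $X\subset H$ is a complex Banach space with $\|y\|\le\|y\|_X$. The space $E\subset X$ is a complex subspace of dimension $m$, on which $\|y\|_X\le L\|y\|$.
\item[(ii)] There is a real-linear symplectic map $A=P+Q:X\to X$ such that $A$, $A^{-1}$ and $P^{-1}$ have norm at most $L$ on $X$.
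\item[(iii)] For every $\rho$ and all large $n$, $\Psi$ is a smooth symplectic map from $\{\|y\|_X\le\rho\}$ to $X$. On this set $\Psi-A$ and each of its derivatives tend to $0$ uniformly, in the norms of $X$.
\end{enumerate}
\end{defn}

No continuity of $\Psi$ in $H$ is assumed. Let $\Pi_E$ be the orthogonal projection onto $E$; its norm on $X$ is at most $L$. Put
\[
\cK_\rho=\{y\in X:\|y\|\le1,\ \|y\|_X\le\rho\}.
\]
By \eqref{equ:transpose} and Lemma \ref{lem:lax}, applied to $A^TA$ and to its analogue for $A^{-1}$,
\begin{equation}\label{equ:Hbound}
L^{-1}\|y\|\le\|Ay\|,\ \|A^Ty\|\le L\|y\|,\qquad y\in X .
\end{equation}

\begin{thm}\label{thm:abstract}
Let the sequence be admissible and let $\rho\ge2L^3$. For all large $n$, the set $\Pi_E\Psi(\cK_\rho)$ is a convex body of volume at least $\pi^m/m!$.
\end{thm}

\subsection{One mode}

\begin{prop}\label{prop:one}
If $m=1$ and $\rho\ge2L^3$, then for large $n$ the set $\Pi_E\Psi(\cK_\rho)$ contains a Jordan domain of area at least $\pi$.
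\end{prop}

\begin{proof}
Let $e$ be a unit vector in $E$ and put $v=P^{-1}e/\|P^{-1}e\|$. By \eqref{equ:PQ} and \eqref{equ:Hbound}, $Pv=\lambda e$ with $1\le\lambda\le L$, and $\|v\|_X\le L^3$. Let $\cC$ be the space of $C^{1,1/2}$ loops in $X$, let $\cC_+=\Pi_+\cC$, and write $\zeta=e^{i\theta}$. We look for $\gamma=\zeta v+w$, with $w\in\cC_+$, such that
\begin{equation}\label{equ:RH}
\Pi_+(1-\Pi_E)\Psi(\gamma)=0,\qquad\|\gamma(\theta)\|=1\ \text{ for all }\theta .
\end{equation}
Write $\Psi=A+N$. Since $Q$ is antilinear, $Q\gamma$ has only negative modes. So \eqref{equ:RH} is equivalent to
\[
(1-\Pi_E)Pw=-\Pi_+(1-\Pi_E)N(\zeta v+w),\qquad\jb{w,\zeta v}=-\tfrac12\|w\|^2 .
\]

Let $a\in\cC_+$ satisfy $\Pi_Ea=0$, and let $b$ be a real $C^{1,1/2}$ function. Then
\[
\mathcal R(a,b)=P^{-1}a-(P^{-1}a,v)v+\zeta\big(\widehat b(0)+2\Pi_+b\big)v\in\cC_+
\]
solves $(1-\Pi_E)Pw=a$ and $\jb{w,\zeta v}=b$. The norm of $\mathcal R$ is bounded in terms of $L$. It thus suffices to solve
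\[
w=\mathcal R\big(-\Pi_+(1-\Pi_E)N(\zeta v+w),\,-\tfrac12\|w\|^2\big).
\]
Since $N=o(1)$ in $C^3$, the map $\gamma\mapsto N(\gamma)$ has size and Lipschitz constant $o(1)$ on bounded subsets of $\cC$. The remaining term is quadratic in $w$. The contraction principle therefore gives a solution with $\|w\|_\cC=o(1)$.

The loop $\gamma$ has only modes $j\ge1$, so \eqref{equ:action} and Parseval's identity give $\cA(\gamma)\ge\pi$. The cone $\{s\gamma(\theta):0\le s\le1\}$ lies in $\cK_\rho$, and Stokes' theorem on it gives $\cA(\Psi(\gamma))=\cA(\gamma)$. By \eqref{equ:RH}, $(1-\Pi_E)\Psi(\gamma)$ has only modes $j\le0$, so its action is nonpositive. Hence the plane curve $\Gamma=\Pi_E\Psi(\gamma)$ satisfies
\[
\cA(\Gamma)\ge\pi .
\]

Finally, $\Gamma=(\lambda\zeta+\mu\bar\zeta)e+o(1)$ in $C^1$, where $\mu=(Qv,e)$. By \eqref{equ:PQ} we have $\lambda^2-|\mu|^2\ge1$, so $\lambda-|\mu|\ge1/(2L)$. Thus $\Gamma$ is a simple closed curve for large $n$, and it encloses area $\cA(\Gamma)$. The homotopy $\Pi_E\Psi(s\gamma)$ contracts $\Gamma$ inside $\Pi_E\Psi(\cK_\rho)$, so this set contains the interior of $\Gamma$.
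\end{proof}

\subsection{The shape of the shadow}

\begin{lem}\label{lem:shape}
There are smooth convex bodies $D\subset E$, with support functions $\|A^T\xi\|+o(1)$ in $C^\infty$ on the unit sphere of $E$, such that for each $\rho\ge2L^3$ we have $\Pi_E\Psi(\cK_\rho)=D$ for all large $n$.
\end{lem}

\begin{proof}
For a unit vector $\xi\in E$ let $F_\xi(y)=\jb{\Psi(y),\xi}$. The differential $d\Psi(y)$ is invertible on $X$, being close to $A$. By \eqref{equ:transpose}, the gradient of $F_\xi$ with respect to $\jb{\cdot,\cdot}$ is
\[
g_\xi(y)=-i\,d\Psi(y)^{-1}i\xi\in X .
\]
It equals $A^T\xi+o(1)$ in $C^\infty$ on bounded subsets of $X$. Also $\|A^T\xi\|\ge L^{-1}$ and $\|A^T\xi\|_X\le L^2$. By the contraction principle, the equation $y=g_\xi(y)/\|g_\xi(y)\|$ has a unique solution $y_\xi$ with $\|y_\xi\|_X\le2L^3$, and
\[
y_\xi=A^T\xi/\|A^T\xi\|+o(1)
\]
in $C^\infty$ as an $X$-valued function of $\xi$.

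The Hessian $dg_\xi(y)$ is symmetric and has norm $o(1)$ on $X$. By Lemma \ref{lem:lax} it also has norm $o(1)$ with respect to $\|\cdot\|$. For $y\in\cK_\rho$ we have $\jb{y_\xi,y-y_\xi}\le-\frac12\|y-y_\xi\|^2$. Taylor's formula gives
\[
F_\xi(y)\le F_\xi(y_\xi)-\big(\tfrac12\|g_\xi(y_\xi)\|-o(1)\big)\|y-y_\xi\|^2\le F_\xi(y_\xi).
\]
So $\Pi_E\Psi(\cK_\rho)$ has support function $F_\xi(y_\xi)=\|A^T\xi\|+o(1)$, which does not depend on $\rho$.

The function $\|A^T\xi\|$ is the support function of an ellipsoid with semi-axes in $[L^{-1},L]$. Hence the closed convex hull $D$ of $\Pi_E\Psi(\cK_\rho)$ is smooth and strictly convex, and $\xi\mapsto\Pi_E\Psi(y_\xi)$ is the inverse of its Gauss map. The homotopy $\Pi_E\Psi(sy_\xi)$ contracts this parametrization of $\partial D$ inside $\Pi_E\Psi(\cK_\rho)$. By degree theory that set contains $D$.
\end{proof}

Identify $E$ unitarily with $\bC^m$. Proposition \ref{prop:one} can be applied after a change of coordinates in $E$.

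\begin{lem}\label{lem:change}
Let $\psi_n$ be symplectomorphisms of $\bC^m$ which converge in $C^\infty_{\mathrm{loc}}$ to a linear symplectomorphism $\Lambda$. For large $n$, the projection of $\psi_n(D)$ to each coordinate line has area at least $\pi$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:one} and Lemma \ref{lem:shape}, it suffices to show that $(\psi_n\oplus\id)\circ\Psi$ is admissible, with a larger $L$ and with a coordinate line in place of $E$. Take $\widetilde A=(\Lambda\oplus\id)A$. Only the invertibility of its complex-linear part $\widetilde P$ needs proof.

The operator $\widetilde P-P$ has range in $E$, and $\|(\widetilde P-P)y\|_X\le C\|y\|$ by \eqref{equ:Hbound}. So $\widetilde P$ is Fredholm of index zero. By \eqref{equ:PQ} we have $\|y\|\le\|\widetilde Py\|$. Hence $\widetilde P$ is invertible, and
\[
\|y\|_X\le L\|\widetilde Py\|_X+LC\|y\|\le L(1+C)\|\widetilde Py\|_X .\qedhere
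\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:abstract}}
Suppose that $\vol(D_n)<\pi^m/m!$ along a subsequence. By Lemma \ref{lem:shape} we may assume that $D_n$ converges in $C^\infty$ to an ellipsoid. By Williamson's normal form, a linear symplectomorphism $\Lambda$ maps this ellipsoid to $\{\sum|z_j|^2/a_j\le1\}$. Lemma \ref{lem:change} with $\psi_n=\Lambda$ gives $a_j\ge1$ for all $j$. The assumption on the volume then forces $a_j=1$. Thus $\Lambda D_n$ converges in $C^\infty$ to the unit ball.

By Theorem \ref{thm:AB}, $\Lambda D_n$ has a closed characteristic $\Gamma_n$ of action $c_n<\pi$. Let $q_n$ be the square of the gauge function of $\Lambda D_n$, so that $q_n\to|z|^2$ in $C^\infty$ near the unit sphere. Parametrize $\Gamma_n$ on $\bR/2\pi\bZ$ so that
\[
\Gamma_n'=\frac{c_n}{2\pi}\,i\nabla q_n(\Gamma_n).
\]
Then $|\Gamma_n''|\le(c_n/\pi+o(1))|\Gamma_n'|$, and Wirtinger's inequality gives $c_n\to\pi$. After passing to a subsequence and composing $\Lambda$ with a unitary map, $\Gamma_n\to e^{i\theta}e_1$ in $C^\infty$.

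We now straighten $\Gamma_n$; compare \cite[Proposition 3]{AB}. Let $r_n=(c_n/\pi)^{1/2}<1$ and
\[
\Gamma_{n,s}=\tau_n(s)\big((1-s)\Gamma_n+s\,r_ne^{i\theta}e_1\big),\qquad0\le s\le1,
\]
where $\tau_n(s)>0$ is chosen so that $\cA(\Gamma_{n,s})=c_n$. These loops are embedded, $\tau_n(0)=\tau_n(1)=1$, and $\partial_s\Gamma_{n,s}\to0$ in $C^\infty$. Since the action is constant,
\[
\int_0^{2\pi}\omega(\partial_s\Gamma_{n,s},\partial_\theta\Gamma_{n,s})\,d\theta=0 .
\]
Consequently there are compactly supported functions $h_{n,s}$ on $\bC^m$ with $dh_{n,s}=\omega(\partial_s\Gamma_{n,s},\cdot)$ at every point of $\Gamma_{n,s}$. To construct them, integrate this covector along the loop, extend affinely in the normal directions of a tubular neighborhood, and cut off. They tend to $0$ in $C^\infty$. The time-one map $\chi_n$ of their Hamiltonian flow therefore tends to the identity in $C^\infty$, and it carries $\Gamma_n$ to the circle $r_ne^{i\theta}e_1$.

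For large $n$ the body $\chi_n\Lambda D_n$ is convex, and this circle is a closed characteristic on it. The tangent hyperplane at $r_ne^{i\theta}e_1$ is then $\omega$-orthogonal to $ie^{i\theta}e_1$, that is, orthogonal to $e^{i\theta}e_1$. By convexity,
\[
\chi_n\Lambda D_n\subset\{|z_1|\le r_n\}.
\]
Since $r_n<1$, this contradicts Lemma \ref{lem:change}.\qed

\section{Estimates for the flow map}\label{sec:flow}

Let $\uz$ be the solution of \eqref{equ:complex} with data $u_*$, and let $\uu=\re\uz$. Put
\[
G(y)=S(-t)\big(\Phi(t)(u_*+y)-\uz(t)\big)=:y+B(y),\qquad\Psi(y)=R^{-1}G(Ry).
\]
These maps are symplectic and vanish at $0$. Since $S(t)$ acts unitarily on $E$ and commutes with $\Pi_E$, the shadow $\cS_K(t,R)$ contains a congruent copy of $R\,\Pi_E\Psi(\cK_\rho)$. By Theorem \ref{thm:abstract}, \eqref{equ:NS} therefore holds for all large $n$ along any sequence of parameters for which $\Psi$ is admissible. We prove the theorems by contradiction, using the following criterion.

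\begin{lem}\label{lem:criterion}
Let $|\cdot|$ be a norm on a complex subspace $Z$ with $E\subset Z\subset H$, and let $Z$ be complete for $\|\cdot\|+|\cdot|$. Suppose that $0<\kappa\le C$ and that, with constants independent of $n$:
\begin{enumerate}
\item[(a)] $|e|\le C\kappa\|e\|$ for $e\in E$;
\item[(b)] $B$ is a smooth map from $\{y\in Z:|y|<1/C\}$ to $Z$, and for $j\ge1$
\[
\|d^jB(y)[y_1,\dots,y_j]\|+|d^jB(y)[y_1,\dots,y_j]|\le C_j|y_1|\cdots|y_j|;
\]
\item[(c)] $A=dG(0)$ and its complex-linear part $P$ are invertible on $Z$, with $|A^{-1}y|+|P^{-1}y|\le C|y|$.
\end{enumerate}
If $R\kappa\to0$, then $\Psi$ is admissible for $X=Z$ with $\|y\|_X=\|y\|+\kappa^{-1}|y|$.
\end{lem}

\begin{proof}
Condition (i) of Definition \ref{def:adm} follows from (a). Since $|y|\le\kappa\|y\|_X$, the map $\Psi$ is defined for $\|y\|_X<1/(CR\kappa)$. There (b) gives
\begin{equation}\label{equ:derivs}
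\|d^j(\Psi-\id)\|_{X^j\to X}\lesssim C_j(R\kappa)^{j-1},\qquad j\ge1 .
\end{equation}
So $A$ is bounded on $X$, and (iii) follows from Taylor's formula. Finally $A^{-1}y=y-dB(0)A^{-1}y$, whence $\|A^{-1}y\|_X\lesssim\|y\|_X$ by (b) and (c). The same argument applies to $P^{-1}$.
\end{proof}

Below, $B_1=P-\id$ denotes the complex-linear part of $dB(0)$.

\subsection{Proof of Theorem \ref{thm:cubic}}
If the theorem fails, there is a sequence of counterexamples with the same $m,T,M$ and with $t>0$ and $tR^4/\jb K^2\to0$. Let $I=[0,t]$ and take
\[
Z=H,\qquad|y|=\|S(\cdot)y\|_{L^4(I\times\bT^3)},\qquad\kappa=t^{1/4}\jb K^{-1/2}.
\]
Then $R\kappa\to0$, and $|y|\lesssim\|y\|$ by \eqref{equ:strichartz}. Condition (a) holds because $|e_k|\lesssim t^{1/4}\jb k^{-1/2}$.

Let $JF(\tau)=-i\int_0^\tau S(\tau-\tau')\jn^{-1}F(\tau')\,d\tau'$. The function $\uu+\xi$ is the solution with data $u_*+y$ if
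\begin{equation}\label{equ:xi}
\xi=\re S(\cdot)y+\re J\big[f(\uu+\xi)-f(\uu)\big].
\end{equation}
The operator $\xi\mapsto\xi-\re J[f'(\uu)\xi]$ is invertible on $L^4(I\times\bT^3)$, with a bound depending only on $T$ and $M$. To see this, split $I$ into boundedly many intervals on which $\|\uu\|_{L^4}$ is small, and apply \eqref{equ:strichartz} on each in turn. The remaining terms of \eqref{equ:xi} are bounded quadratic and cubic maps of $L^4$. By the implicit function theorem, $\xi$ is a smooth function of $\re S(\cdot)y$ in a fixed ball of $L^4$, and each of its derivatives is uniformly bounded. Since
\[
B(y)=S(-t)J\big[f(\uu+\xi)-f(\uu)\big](t),
\]
condition (b) follows from \eqref{equ:strichartz}.

Solving the linearized equation backward from time $t$ shows in the same way that $A$ is invertible on $H$, with $\|A^{-1}y-y\|\lesssim|y|$. By \eqref{equ:Pinv}, $P$ is invertible on $H$ and
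\[
\|P^{-1}y-y\|=\|P^{-1}B_1y\|\le\|B_1y\|\lesssim|y| .
\]
This gives (c). Thus $\Psi$ is admissible, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:general}}
We need a norm which controls the supremum norm and in which $\varphi_k$, $k\in K$, is bounded independently of $K$. As in geometric optics, we treat the phases $k\cdot x$ as extra variables.

Let $K=\{k_1,\dots,k_m\}$ and $s=2d+m$. Let $Z$ consist of the functions
\[
y(x)=U(x,k_1\cdot x,\dots,k_m\cdot x),\qquad U\in H^s(\bT^{d+m};\bC),
\]
and let $|y|$ be the least $H^s$ norm of such a lift $U$. The minimizing lift is linear in $y$, and $Z\subset C^d(\bT^d)\subset H^d(\bT^d)$. By the Cauchy--Schwarz inequality,
\[
|y|^2\simeq\sum_{\nu\in\bZ^d}w_\nu^2|\widehat y(\nu)|^2,\qquad w_\nu^{-2}=\sum_{j\in\bZ^m}\Big\langle\Big(\nu-\sum_{l}j_lk_l,\ j\Big)\Big\rangle^{-2s},
\]
with equality up to a normalizing constant. The following facts are therefore uniform in $K$.
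\begin{itemize}
\item $\|y\|_{L^\infty}\lesssim|y|\lesssim\|y\|_{H^s}$, and $|\varphi_k|\lesssim1$ for $k\in K$.
\item The norm of a Fourier multiplier on $Z$ is the supremum of the modulus of its symbol.
\item The map $y\mapsto f(\re y)$ is smooth on $Z$, with each derivative bounded on bounded sets. This holds on $H^s(\bT^{d+m})$ by Moser's estimates, and passes to $Z$ through the minimizing lift.
\end{itemize}
Take $\kappa=\jb K^{-1/2}$, so that condition (a) of Lemma \ref{lem:criterion} holds. We have $G(y)=Y(t)$, where $Y(0)=y$ and
\begin{equation}\label{equ:ode}
Y'(\tau)=-iS(-\tau)\jn^{-1}\big[f(\uu+\re S(\tau)Y)-f(\uu)\big].
\end{equation}
This is an ordinary differential equation in $Z$. The bracket and its derivatives in $Y$ are bounded in $Z$ on bounded sets, and $\|\jn^{-1}g\|\lesssim|g|$.

\medskip
\noindent\emph{Proof of (a).} If (a) fails, there are counterexamples with $t\to0$ and $R\kappa\le C_0^{1/2}$. On any fixed ball of $(Z,|\cdot|)$, the solution of \eqref{equ:ode} exists up to time $t$ for large $n$. The bounds in Lemma \ref{lem:criterion}(b) hold there with $C_j=O(t)$. By \eqref{equ:derivs}, $\Psi$ is admissible with $A=\id$, a contradiction.

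\medskip
\noindent\emph{Proof of (b).} If (b) fails, there are counterexamples with $t\le T$ and $R\kappa\to0$. The right side of \eqref{equ:ode} vanishes at $Y=0$. Gronwall's inequality, applied to \eqref{equ:ode} and to its variational equations, gives condition (b) of Lemma \ref{lem:criterion}.

The linearization of \eqref{equ:ode} at $Y=0$ can be solved in both time directions in each of $Z$, $H$ and $L^2$. So $A^{\pm1}$ are uniformly bounded on these spaces, and $\jn B_1$ is uniformly bounded on $Z$ and on $L^2$. In particular $B_1$ is compact on $Z$. Since $P$ is injective by \eqref{equ:PQ}, it is invertible on $Z$.

It remains to bound the inverse uniformly. Let $Pz=y$. Then $P(z-y)=-B_1y$, and \eqref{equ:PQ} gives $\|z-y\|\le\|B_1y\|\lesssim\|y\|_{L^2}$. Hence $\|z\|_{L^2}\lesssim|y|$. Splitting $B_1z$ into frequencies above and below $N$, we find
\[
|z|\le|y|+|B_1z|\le|y|+CN^{-1}|z|+CN^s\|z\|_{L^2}.
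\]
Taking $N=2C$ gives $|z|\lesssim|y|$. So condition (c) holds and $\Psi$ is admissible, a contradiction.\qed

\section{Global-in-time non-squeezing}\label{sec:global}

We now prove Theorem \ref{thm:global}. Replacing $u$ by $-u$ if necessary, we may assume that $f$ has leading term $-bu^p$ with $b>0$. Put
\[
a=\frac2{p-1},\qquad\alpha=1-a\in[0,1),\qquad q=2(p-1).
\]
Then $s_c=\frac12+\alpha$ and $\alpha=1-\frac4q$, and $\alpha>0$ exactly when $p>3$. Define
\[
\|v\|_{W(I)}=\|\jn^\alpha v\|_{L^4(I\times\bT^3)}+\|v\|_{L^q(I\times\bT^3)}.
\]

\subsection{Stability}

\begin{lem}\label{lem:stab}
There are $\eta_0,C>0$, depending only on $f$, $T$ and $\uu$, with the following property. Let $t_1\in I\subset[0,T]$, with $I$ a compact interval, and let $y$ be smooth with $\eta:=\|\re S(\cdot-t_1)y\|_{W(I)}\le\eta_0$. Then the solution with $z(t_1)=\uz(t_1)+y$ is smooth on $I$, and
\[
\sup_{t\in I}\|z(t)-\uz(t)-S(t-t_1)y\|_{H^{1/2+\alpha}}\le C\eta .
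\]
\end{lem}

\begin{proof}
Let $v=\re z-\uu$. The source $F=f(\uu+v)-f(\uu)$ is a sum of terms $v^j$, $1\le j\le p$, with smooth coefficients. By \eqref{equ:leibniz} and H\"older's inequality, on any subinterval $I'$ and for any $\beta\ge0$,
\begin{equation}\label{equ:source}
\|\jn^\beta F\|_{L^{4/3}}\le C_\beta\big(|I'|^{1/2}+\|v\|_{L^q}+\|v\|_{L^q}^{p-1}\big)\|\jn^\beta v\|_{L^4}.
\end{equation}
Starting from $t_1$, split $I$ into boundedly many intervals on which $C_\alpha|I'|^{1/2}$ is small. Suppose $\|\jn^\alpha F\|_{L^{4/3}}\lesssim\eta$ on the intervals already treated. Then \eqref{equ:strichartz}, \eqref{equ:source} and a continuity argument give
\[
\|v\|_{W(I')}+\|\jn^\alpha F\|_{L^{4/3}(I'\times\bT^3)}\lesssim\eta
\]
on the next one, provided $\eta_0$ is small. This proves the stated bound as long as the smooth solution exists.

For any larger $\beta$, refine the partition so that the factor in front of $\|\jn^\beta v\|_{L^4}$ in \eqref{equ:source} is small. Then \eqref{equ:strichartz} bounds $z$ in $H^{1/2+\beta}$. So the solution stays smooth on all of $I$.
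\end{proof}

\subsection{A converging wave which blows up}
For $g\in C_c^\infty((0,1))$ and $t\le-1$, the function
\[
V(t,x)=\frac{g(|x|+t)}{|x|}
\]
solves the linear wave equation on $\bR^3$. Put $V_\ell(t,x)=\ell^{-a}V(t/\ell,x/\ell)$. The next proof uses positivity and iteration of Duhamel's formula, in the manner of John \cite{John}.

\begin{lem}\label{lem:blowup}
There is $g\ge0$, depending only on $b$ and $p$, such that the following holds for every $L\ge10$ and all sufficiently small $\ell$. The solution $u$ of \eqref{equ:nlkg} on $\bR^3$ which has the data of $V_\ell$ at time $-L\ell$ blows up at a time $t_*\le-\ell$. On $[-L\ell,t_*)$ it is supported in $|x|\le2L\ell$, it is bounded below, and $\iint u_+^p\,dx\,dt=\infty$.
\end{lem}

\begin{proof}
The solution is radial. Let $\psi(t,r)=r\ell^au(\ell t,\ell r)$. For $-L\le t\le-1$, finite speed of propagation confines its support to $1\le r\le2L$. For some constants $c_j$,
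\[
\psi_{tt}-\psi_{rr}=F:=b\,r^{1-p}\psi^p+\sum_{j=1}^{p-1}c_j\ell^{a(p-j)}r^{1-j}\psi^j .
\]
By d'Alembert's formula,
\begin{equation}\label{equ:dalembert}
\psi(t,r)=g(r+t)+\frac12\iint_{\Delta(t,r)}F,
\end{equation}
where $\Delta(t,r)$ is the backward characteristic triangle with base at time $-L$. For $1\le r\le2L$ and $\psi\ge-1$ we have, uniformly as $\ell\to0$,
\[
\tfrac b2r^{1-p}\psi_+^p-C_L\psi_--o(1)\le F\le C_L(1+\psi_+^p).
\]
Since $g\ge0$, Gronwall's inequality and a continuity argument give $\psi_-=o(1)$, as long as the solution exists and $t\le-1$. So for small $\ell$ we have $\psi\ge-1$ and
\begin{equation}\label{equ:lower}
\psi(t,r)\ge g(r+t)-1+\frac b4\iint_{\Delta(t,r)}r^{1-p}\psi_+^p .
\end{equation}

Suppose the solution exists up to $t=-1$. In the coordinates $(t+r,t-r)$, consider the square $Q_0=[\frac13,\frac23]\times[-\frac{10}3,-3]$. On it $-\frac32\le t\le-\frac76$ and $r\le2$. Let $Q_j\subset Q_0$ be the square of side $2^{-j}/3$ with corner $(\frac23,-3)$, and let $\mu_j=\min_{Q_j}\psi$. The backward triangle of any point of $Q_{j+1}$ contains a square of side $2^{-j-1}/3$ lying in $Q_j$. If $g\ge\mu+1$ on $[\frac13,\frac23]$, with $\mu>0$, then \eqref{equ:lower} gives
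\[
\mu_0\ge\mu,\qquad\mu_{j+1}\ge c\,4^{-j}\mu_j^p,\qquad c=\frac{b\,2^{-p-2}}{36}.
\]
Fix $\mu$ with $c\mu^{p-1}\ge2$, and fix such a $g$. As $p\ge3$, induction gives $\mu_j\ge2^j\mu$, which contradicts the continuity of $\psi$.

Hence the solution blows up at some $t_*\le-\ell$, and $\sup|\psi|$ is unbounded. Since $\psi\ge-1$, formula \eqref{equ:dalembert} and the upper bound for $F$ force $\iint\psi_+^p=\infty$.
\end{proof}

Fix this $g$. Let $y^{\mathrm{in}}$ be the data of $V_\ell$ at time $-L\ell$, placed on $\bT^3$ around a point $x_0$. The backward free evolution of these data is small.

\begin{lem}\label{lem:small}
For $L\ge10$, small $\ell$ and $0\le t_1\le T$,
\[
\|y^{\mathrm{in}}\|\le C_g\ell^\alpha,\qquad\|\re S(\cdot-t_1)y^{\mathrm{in}}\|_{W([0,t_1])}\le C_{g,T}\big(L^{-1/4}+\ell^{1/2}\big).
\]
\end{lem}

\begin{proof}
At time $-L$, the functions $V$ and $Vx/|x|$ are bounded in $H^1$, and $V/|x|$ is bounded in $L^{3/2}$, uniformly in $L$. Moreover
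\[
\partial_tV=\operatorname{div}(Vx/|x|)-V/|x| .
\]
The first estimate follows by scaling, interpolation and the embedding $L^{3/2}\subset H^{-1/2}$.

Let $\widetilde V$ be the periodization of $V_\ell(t-t_1-L\ell,x-x_0)$, for $0\le t\le t_1$. The number of translates involved is bounded in terms of $T$. For $t\le-L$, the functions $V$ and $\nabla V$ are $O(1/|t|)$ and are supported in a shell of volume $O(t^2)$. Integrating and rescaling, we find
\[
\|\nabla^j\widetilde V\|_{L^4}\lesssim\ell^{\alpha-j}L^{-1/4}\quad(j=0,1),\qquad\|\widetilde V\|_{L^q}\lesssim L^{-1/4}.
\]
By interpolation, $\|\widetilde V\|_{W([0,t_1])}\lesssim L^{-1/4}$. The support of $\widetilde V$ has space-time measure $O(\ell)$, so H\"older's inequality and interpolation also give $\|\jn^\alpha\widetilde V\|_{L^{4/3}}\lesssim\ell^{1/2}$. Finally $(\partial_t^2-\Delta+1)\widetilde V=\widetilde V$, and $\widetilde V$ has data $y^{\mathrm{in}}$ at time $t_1$. The second estimate follows from \eqref{equ:strichartz}.
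\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
Fix $k\in K$ and a point $x_0$ with $\varphi_k(x_0)>0$. We choose first $\delta$ small, then $L$ large, and then $\ell$ small. Below, $o(1)$ refers to $\ell\to0$, and the constants in the final estimate do not depend on $\delta$, $L$ or $\ell$.

\medskip
\noindent\emph{The inner solution.} Let $u^{\mathrm{in}}$ be the solution from Lemma \ref{lem:blowup}, placed on $\bT^3$ around $x_0$. For small $\ell$, $\varphi_k$ has a positive lower bound on its support. Since $u^{\mathrm{in}}$ is bounded below, $h(t)=\int u^{\mathrm{in}}\varphi_k$ satisfies
\[
h''+\jb k^2h=-\int f(u^{\mathrm{in}})\varphi_k\ge c\int(u^{\mathrm{in}}_+)^p-C,
\]
with $c>0$ and $C$ independent of $t$. The time integral of the right side diverges, so $(h,h')$ is unbounded as $t\to t_*$. Hence there are $\tau_j\in(0,L\ell)$ such that the points
\[
\zeta_j=\pi_Kz^{\mathrm{in}}(-L\ell+\tau_j)
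\]
tend to infinity. Fix $j$, put $t_1=T-\tau_j$, and translate $u^{\mathrm{in}}$ in time so that it starts at $t_1$.

\medskip
\noindent\emph{The outer solution.} Let $\chi$ be a standard cut-off at scale $L\ell$ which equals $1$ on $|x-x_0|\le4L\ell$. For $e\in E$ with $\|e\|\le\delta$, let $Y_e$ be the data obtained by multiplying the position and the velocity of $\uz(T)+e$ by $1-\chi$. Since $\frac12+\alpha<\frac32$,
\[
\|Y_e-\uz(T)-e\|_{H^{1/2+\alpha}}=o(1),
\]
uniformly in $e$. By \eqref{equ:strichartz} and Lemma \ref{lem:stab}, the solution with $z^{\mathrm{out}}(T)=Y_e$ is smooth on $[0,T]$, and
\[
\|z^{\mathrm{out}}(t_1)-\uz(t_1)\|_{H^{1/2+\alpha}}\le C\delta+o(1).
\]
For $t_1\le t\le T$, the function $u^{\mathrm{out}}$ vanishes on $|x-x_0|\le3L\ell$. So $u^{\mathrm{in}}$ and $u^{\mathrm{out}}$ have disjoint supports. Since $f(0)=0$, the sum $z=z^{\mathrm{in}}+z^{\mathrm{out}}$ is a smooth solution on $[t_1,T]$.

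\medskip
\noindent\emph{Back to time zero.} Apply Lemma \ref{lem:stab} on $[0,t_1]$ with
\[
y=y^{\mathrm{in}}+z^{\mathrm{out}}(t_1)-\uz(t_1).
\]
By Lemma \ref{lem:small} and \eqref{equ:strichartz}, $\eta\le C(\delta+L^{-1/4})+o(1)$. Thus $z$ extends smoothly to $[0,T]$, and
\[
\|z(0)-u_*\|\le C_g\ell^\alpha+C(\delta+L^{-1/4})+o(1),
\]
uniformly in $j$ and $e$. If $p\ge4$, then $\alpha>0$ and we can make the right side smaller than any given $R$. If $p=3$, we can do so for $R>R_0:=C_g$.

It follows that $\cS_K(T,R)$ contains $\pi_Kz(T)=\zeta_j+\pi_KY_e$ for all $j$ and all $\|e\|\le\delta$. The map $e\mapsto\pi_KY_e$ is real-affine and independent of $j$, and its linear part is $\id+o(1)$. Its image therefore contains a ball of radius $\delta/2$. Since $\zeta_j\to\infty$, the shadow contains infinitely many disjoint translates of this ball.\qed

\begin{thebibliography}{99}

\bibitem{Ab} A. Abbondandolo, \emph{A symplectic Hilbert hotel}, arXiv:2611.29607.

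\bibitem{AB} A. Abbondandolo and G. Benedetti, \emph{On the local systolic optimality of Zoll contact forms}, Geom. Funct. Anal. \textbf{33} (2023); arXiv:1912.04187.

\bibitem{AMaj} A. Abbondandolo and P. Majer, \emph{A non-squeezing theorem for convex symplectic images of the Hilbert ball}, Calc. Var. Partial Differential Equations \textbf{54} (2015).

\bibitem{AMat} A. Abbondandolo and R. Matveyev, \emph{How large is the shadow of a symplectic ball?}, J. Topol. Anal. \textbf{5} (2013).

\bibitem{B94} J. Bourgain, \emph{Approximation of solutions of the cubic nonlinear Schr\"odinger equations by finite-dimensional equations and nonsqueezing properties}, Int. Math. Res. Not. (1994).

\bibitem{B95} J. Bourgain, \emph{Aspects of long time behaviour of solutions of nonlinear Hamiltonian evolution equations}, Geom. Funct. Anal. \textbf{5} (1995).

\bibitem{Bus} J. Bustillo, \emph{Middle dimensional symplectic rigidity and its effect on Hamiltonian PDEs}, arXiv:1705.06601.

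\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Symplectic nonsqueezing of the Korteweg--de Vries flow}, Acta Math. \textbf{195} (2005).

\bibitem{Gromov} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985).

\bibitem{Guth} L. Guth, \emph{Symplectic embeddings of polydisks}, Invent. Math. \textbf{172} (2008).

\bibitem{John} F. John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. \textbf{28} (1979).

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{41} (1988).

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998).

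\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, \emph{Symplectic non-squeezing for the cubic NLS on the line}, arXiv:1606.09467.

\bibitem{Kuk} S. B. Kuksin, \emph{Infinite-dimensional symplectic capacities and a squeezing theorem for Hamiltonian PDE's}, Comm. Math. Phys. \textbf{167} (1995).

\bibitem{Lax} P. D. Lax, \emph{Symmetrizable linear transformations}, Comm. Pure Appl. Math. \textbf{7} (1954).

\bibitem{LS} H. Lindblad and C. D. Sogge, \emph{On existence and scattering with minimal regularity for semilinear wave equations}, J. Funct. Anal. \textbf{130} (1995).

\bibitem{M} D. Mendelson, \emph{Symplectic non-squeezing for the cubic nonlinear Klein--Gordon equation on $\bT^3$}, J. Funct. Anal. \textbf{272} (2017); arXiv:1411.3659.

\bibitem{ST} A. Sukhov and A. Tumanov, \emph{Pseudoholomorphic discs and symplectic structures in Hilbert space}, arXiv:1411.3993.

\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, Vol. I, Cambridge University Press, 1959.

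\end{thebibliography}

\end{document}
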